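\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Infinitely many stable dark and bright vectorial dissipative solitons in Kerr resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Kerr resonator with normal dispersion, two polarization modes and a constant pump can support infinitely many coexisting stable dark solitons, together with infinitely many stable bright ones. One mode is close to the onset of bistability and the other is far detuned. Group-velocity mismatch is allowed. We derive the collapsed snaking curve with an error bound and show that its slope decides nonlinear stability. The solitons persist as stable frequency combs in long cavities.
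\end{abstract}

Dissipative solitons in coherently driven Kerr resonators are the time-domain form of optical frequency combs. With normal dispersion they appear as dark pulses \cite{xue}, made of two fronts that join two continuous-wave (CW) states. Fronts lock when their tails oscillate \cite{coullet}. The branch of locked states then winds towards the Maxwell point, a behavior known as collapsed snaking \cite{kw,pr16}. Third-order dispersion \cite{pr17} and the Raman response \cite{clerc} can lock fronts into bright pulses as well.

When polarization is taken into account, the resonator obeys two coupled Lugiato--Lefever equations (LLEs) \cite{haelterman,hansson}. Kostet \emph{et al.} \cite{kostet} found dark vectorial dissipative solitons (DVDSs) and their collapsed snaking in this model by numerical means, neglecting group-velocity mismatch. Further families were computed in \cite{kostet2,pwang}. On the rigorous side, small stationary solutions of the scalar LLE were constructed in \cite{godey}, and stable bright solitons and combs with anomalous dispersion in \cite{bengel,bdr25}. Bengel and de Rijk \cite{bdr26} recently constructed dark pulses under periodic forcing. They leave the stability of these pulses open, and they also list as open the construction of normal-dispersion soliton combs under constant forcing.

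The purpose of this letter is to prove existence, nonlinear stability and collapsed snaking of DVDSs under constant forcing. We go beyond \cite{kostet} by including group-velocity mismatch, by obtaining bright solitons at the same parameters, and by giving the snaking amplitude explicitly. To our knowledge, this is the first proof that a driven Kerr resonator has stable dark solitons. The locking is due to a weak wave that each front radiates into the orthogonal polarization. Binding by a cross-polarized resonance was observed for bright solitons with anomalous dispersion in \cite{ywang}, and a formal theory of front locking near nascent bistability was given in \cite{clerc}. Our gluing argument is a variant of the method of Lin and Sandstede \cite{lin,sandstede}.

The model of \cite{kostet}, with normal dispersion, reads
\begin{equation}\label{LLE}
\partial_tE_{x,y}=E_{Ix,Iy}+i\left(|E_{x,y}|^2+b|E_{y,x}|^2\right)E_{x,y}-\left(1+i\theta_{x,y}\mp\Delta\beta_1\partial_\tau+i\partial_\tau^2\right)E_{x,y}.
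\end{equation}
The pump is $E_{Ix,Iy}=E_I(\cos\psi,\sin\psi)$, the detunings are $\theta_{x,y}$, the group-velocity mismatch is $\Delta\beta_1$, and $b$ is the cross-phase modulation coefficient. Ref.~\cite{kostet} takes $b=2/3$ and $\psi=\pi/4$. We set
\[
\theta_x=\sqrt3\,(1+\eps^2),\qquad \kappa=(2\sqrt3)^{1/2}\eps,\qquad \eta=1/\theta_y,\qquad \sigma=\tfrac12(\theta_y+\Delta\beta_1^2)^{-1/2}.
\]
A soliton is a traveling wave made of two fronts a distance $L$ apart. It is dark if the plateau between them is the lower CW state, and bright otherwise. We call it stable if every solution starting $H^2$-close to it converges exponentially in $H^2$ to one of its translates. The symbol $o(1)$ refers to $\theta_y\to\infty$.

\medskip\noindent\textbf{Theorem.} \emph{There is $\eps_0>0$ with the following property. Fix $0<\eps<\eps_0$, $0<\psi<\pi/2$ and $K>0$. Let $\theta_y$ be large enough, $0\le\Delta\beta_1\le K\theta_y$ and $0\le b\le2$. Then Eq.~\eqref{LLE} has a Maxwell point $E_M$, at which both CW states are modulationally stable, and the following holds for dark and for bright solitons.}

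\emph{(i) There is a smooth branch of solitons, parametrized by $L\ge C_0\sigma^{-1}\ln\theta_y$, with pump $E_I=E_M+\mu(L)$, where}
\begin{equation}\label{law}
\mu(L)=\Re\left(A_1e^{-s_1L}+A_2e^{-s_2L}\right)+O(e^{-5\sigma L/4}).
\end{equation}
\emph{This expansion can be differentiated once. Here $\Re s_j=\sigma(1+o(1))$ and $\Im s_{1,2}=(\theta_y+\Delta\beta_1^2)^{1/2}\mp\Delta\beta_1+o(1)$. The constant $C_0$ and the error constant depend only on $\eps,\psi,K$.}

\emph{(ii) A dark soliton is stable if $d\mu/dL<0$ and has a positive eigenvalue if $d\mu/dL>0$. For bright solitons the signs are reversed.}

\emph{(iii) Both branches have infinitely many folds, and infinitely many stable dark and stable bright solitons coexist at $E_I=E_M$, in each of two cases:}

\emph{\quad(a) $0<b\le2$ and $0<k\le\kappa$ are fixed, $\Delta\beta_1=\theta_y/2k$, and $\theta_y$ is large enough;}

\emph{\quad(b) $\Delta\beta_1=0$, $\theta_y$ is outside a discrete set, and $b$ is outside a finite set depending on $\theta_y$.}

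\noindent\emph{In case (a), $s_1\to ik$, $A_2=o(A_1)$ and, with the upper sign for dark solitons,}
\begin{equation}\label{amp}
\frac{A_1}{E_M}=\mp\frac{4\sqrt2}{3}\,\frac{\eps\,b^2\tan^2\psi}{\theta_y^3}\left[T(k)^2+O(\eps)+o(1)\right],\qquad T(k)=\frac{\pi k/\kappa}{\sinh(\pi k/\kappa)}.
\end{equation}

\emph{(iv) Any finite number of coexisting stable solitons persist, at the same pump, as stable periodic waves in every sufficiently long cavity.}
\medskip

The proof proceeds from fronts to their tails, then to locking and stability, and finally to the snaking curve. We use the frame $z=\tau+(\Delta\beta_1-c)t$, in which $U=(E_x,E_y)$ obeys
\[
\partial_tU=-iU''+\diag(c,v)U'+f(U),\qquad v=c-2\Delta\beta_1,
\]
and $f$ collects the terms without derivatives. We identify $\mathbb C^2$ with $\mathbb R^4$. A dot denotes the real scalar product and $\langle\cdot,\cdot\rangle$ its integral. Linear equations are complexified in the coordinates $(w_x,\bar w_x,w_y,\bar w_y)$, and adjoint solutions are treated as covectors.

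We begin with the fronts of the $x$ mode alone, for $b=c=0$. Let $E_c$ be the CW state of intensity $2\theta_x/3$, and let $F_c$ be its pump, so that $F_c^2=8/(3\sqrt3)+O(\eps^2)$. Write $E_I\cos\psi=F_c(1+h)$ and $E_x=E_c[1+p+q+i\sqrt3(p-q)]$, with $p,q$ real. With $\vartheta=1+\eps^2$, the equation becomes exactly
\begin{equation}\label{pq}
\begin{aligned}
\partial_tp&=\tfrac1{\sqrt3}(p''-2q'')+\eps^2p+\tfrac{3+\vartheta}6h+\vartheta\left[4q^2-\tfrac83(p^2-pq+q^2)(p-2q)\right],\\
\partial_tq&=\tfrac1{\sqrt3}(2p''-q'')-(1+\vartheta)q+\tfrac{3-\vartheta}6h-\vartheta\left[4p^2+\tfrac83(p^2-pq+q^2)(2p-q)\right].
\end{aligned}
\end{equation}
At $\eps=h=0$ the stationary system has spatial exponents $0,0,\pm(2/\sqrt3)^{1/2}$. On its parameter-dependent center manifold \cite{hi}, $q$ is a function of $(p,p')$ that has no linear terms in these variables at $\eps=h=0$. Put $p=\eps\sqrt{3/8}\,a(X)$, $X=\kappa z/2$ and $h=\frac32\sqrt{3/8}\,\eps^3\tilde h$. Then $q=O(\eps^2)$ and $q''=O(\eps^4)$, and the first equation gives
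\[
\tfrac12a_{XX}+a-a^3+\tilde h=O(\eps),
\]
with a remainder that is small in $C^1$ on bounded sets. The limit equation has the saddle connections $\mp\tanh X$ at $\tilde h=0$. Their Melnikov integral with respect to $\tilde h$ is proportional to $\int\sech^2X\,dX\neq0$. They therefore persist for a locally unique $\tilde h=O(\eps)$, with $a=\mp\tanh X+O(\eps)$ and $a_X=\mp\sech^2X+O(\eps e^{-|X|})$. We call the resulting front $E_0(z)$. It is oriented so that the plateau lies at $+\infty$, and we put $I_0=|E_0(+\infty)|^2$.

Let $\cL_0$ be the linearization about $E_0$, and let $M_0(\partial_z)$ be the linearization of Eq.~\eqref{pq} about zero at $\eps=0$. Write $\lambda=\eps^2\Lambda$, $\zeta=\lambda+2\eps^2$ and $D=-\nu^2/\sqrt3$. Then
\[
(\zeta-M_0(\nu))^{-1}=\frac1{\zeta^2+2\zeta+2D+3D^2}\begin{pmatrix}\zeta+2-D&2D\\-2D&\zeta+D\end{pmatrix}=\diag\Big(\frac1{\zeta+D},0\Big)+O(1).
\]
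This holds uniformly for $\Re\nu=0$, $\Re\Lambda\ge-1$, and also for $|\Re\nu|\le\kappa/4$, $|\Lambda|\le1$. Indeed, near $\zeta=\nu=0$ we have $|D|\le C|\zeta+D|$. For large imaginary $\nu$, the matrix $M_0+1$ is boundedly similar to a skew matrix. In the rest of the two ranges the inverse is visibly bounded.

Now $\lambda-\cL_0=\zeta-M_0-W$, where the matrix $W(z)=O(\eps)$ has entries $W_{pp}=3\eps^2\sech^2X+O(\eps^3)$ and $W_{pq}=O(\eps^2)$. Hence $1-(\zeta-M_0)^{-1}W$ is $O(\eps)$-close to a bounded upper triangular operator with diagonal entries $1-3(\Lambda+2-\frac12\partial_X^2)^{-1}\sech^2X$ and $1$. Inverting it gives
\begin{equation}\label{res}
\eps^2(\lambda-\cL_0)^{-1}=\diag\big((\Lambda-\mathcal A)^{-1},0\big)+O(\eps),\qquad \mathcal A=\tfrac12\partial_X^2-2+3\sech^2X.
\end{equation}
The spectrum of $\mathcal A$ is $\{0,-3/2\}\cup(-\infty,-2]$. So Eq.~\eqref{res} holds in $L^2$, uniformly on
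\[
\Omega=\{\Re\lambda\ge-\eps^2,\ |\lambda|\ge\eps^2/2\}.
\]
For $\eps^2/2\le|\lambda|\le\eps^2$ it also holds with weights $e^{\omega z}$, $|\omega|\le\kappa/4$, and the Neumann series involved do not depend on $\omega$.

Integration over $|\lambda|=\eps^2/2$ shows that this circle encloses only the simple eigenvalue $0$. It also shows that the adjoint null vector $\Psi_0$ is proportional to $(\sech^2X,0)+O(\eps)$ in the weighted norms. We normalize it by $\langle\Psi_0,E_0'\rangle=1$. The same argument without the $\sech^2$ term shows that both CW states have bounded resolvent on $\Re\lambda\ge-\eps^2$, and that their symbols are invertible for $|\Re\nu|\le\kappa/4$.

The scalar front enters the final result only through
\[
n=\cos\psi\,\langle\Psi_0,1\rangle,\qquad N(s)=\int e^{sz}(|E_0|^2)'\,dz,\qquad Q(s)=\frac1n\int e^{sz}\,\Psi_0\cdot iE_0\,dz.
\]
Here $n<0$ in the dark case and $n>0$ in the bright case. The functions $N$ and $Q$ are holomorphic for $|\Re s|<\kappa/4$. The $p$ components of the vectors $1$ and $iE_0$ are $2/(3F_c)$ and $1/(2\sqrt3)$, up to $O(\eps)$. The Fourier transform of $\sech^2$ then gives
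\begin{equation}\label{NQ}
N(ik)=\mp2\sqrt2\,\eps\,[T(k)+O(\eps)],\qquad Q(ik)=\frac{\sqrt3\,F_c}{4\cos\psi}[T(k)+O(\eps)].
\end{equation}
We take $\eps$ so small that $NQ\ne0$ at $s=ik$ for $0\le k\le\kappa$, and that $g=|E_0|^2-I_0$ satisfies $|g|\le1/20$. From now on $\eps$ is fixed, and constants depend only on $\eps,\psi,K$. Note that $\eta/C\le\sigma\le\eta^{1/2}$.

We next construct vectorial fronts. For $|c|\le1$ define
\[
m(\nu)=-i\nu^2+v\nu-1-i(\theta_y-bI_0),\qquad \rho=(v^2/4+\theta_y-bI_0-i)^{1/2}.
\]
The roots of $m$ are $i(\pm\rho-v/2)$. Their real parts are $\pm\sigma(1+o(1))$, and $m'=\pm2\rho=\pm\sigma^{-1}(1+o(1))$ at these roots. Put $\alpha=2\sigma/3$. It follows that $|m|\ge1/4$ for $|\Re\nu|\le\alpha$, and that $\int|m|^{-2}|d\nu|=O(\sigma)$ along $\Re\nu=\pm\alpha$.

Let $H^j_\alpha$ have the norm $\sum_\pm\|e^{\pm\alpha z}w\|_{H^j}$. Let $\cX^j$ be $H^j_\alpha$ extended by two fixed smooth step functions, so that its elements have arbitrary limits at $\pm\infty$. For $E_x$ near $E_0$ in $\cX^2$, the operator
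\[
\cK=m(\partial_z)+ib(|E_x|^2-I_0)
\]
has a uniformly bounded inverse on $H^0_\alpha$, by a Neumann series. By differentiation the same is true on $H^1_\alpha$ and $H^2_\alpha$. It is also true on $\cX^j$, because $|v/m(0)|\le C$. Moreover,
\begin{equation}\label{smooth}
\|\cK^{-1}1\|_{\cX^2}=O(\eta),\qquad\|\cK^{-1}u\|_{\cX^2}=O(\sigma^{1/2})
\end{equation}
for any fixed smooth $u$ whose derivatives decay at a fixed exponential rate. To see this, apply Plancherel's theorem to the identity $m(0)\,m(\partial_z)^{-1}u=u+m(\partial_z)^{-1}(iu''-vu')$.

The stationary $y$ equation is $\cK E_y+E_I\sin\psi+i|E_y|^2E_y=0$. By contraction it has a solution $E_y=O(\eta)$ in $\cX^2$. The first derivatives of this solution with respect to $(E_x,c,E_I)$ are $O(\eta)$ in $\cX^1$. The $x$ equation is therefore the scalar one, plus a term that is $O(b\eta^2)$ in $C^1$. The scalar linearization in $(E_x,c)$, with the phase condition $\langle\Psi_0,E_x-E_0\rangle=0$, is invertible from $\cX^2\times\mathbb R$ to $\cX^0\times\mathbb R$ by Eq.~\eqref{res}.

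The implicit function theorem now gives a front $U_1$ near $E_0(z)$ and a front $U_2$ near $E_0(-z)$. They join the same two CW states. Pairing with $\Psi_0$ shows that their speeds satisfy $dc_{1,2}/dE_I=\mp n+O(\eta^2)$ at the scalar Maxwell point. Hence $c_1=c_2$ at a locally unique pump $E_M$, and there
\[
\delta:=d(c_1-c_2)/dE_I=-2n+o(1).
\]
The common speed and the shift of the Maxwell point are $O(b\eta^2)$.

At $E_M$, let $U_*$ be the plateau state and $Y$ its $y$ component, so that $|Y|=\eta E_M\sin\psi\,(1+o(1))$. Let $\Psi_j$ be the adjoint null vectors, with $\langle\Psi_j,U_j'\rangle=1$. They are obtained by the same elimination of the $y$ component. Then
\begin{equation}\label{est}
U_1-(E_0,Y)\ \text{ and }\ \Psi_1-(\Psi_0,0)\ \text{ are }\ \big(O(b\eta^2),\,O(b\eta\sigma^{1/2})\big)
\end{equation}
in $\cX^2$ and $H^2_\alpha$ respectively. For the $y$ components this follows from Eq.~\eqref{smooth}: the source terms are $-ibYg$ and $-2bY\,\Psi_0\cdot iE_0$, up to $O(b^2\eta\sigma^{1/2})$. The same bounds hold for $U_2$ and $\Psi_2$, with $E_0(-z)$ and $-\Psi_0(-z)$.

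The tails of these fronts are governed by the symbol $\cM(\nu)$ of the linearization about $U_*$. In the strip $|\Re\nu|\le\kappa/4$, its $x$ block $M_x$ has an inverse of size $O((1+|\nu|^2)^{-1})$. The off-diagonal blocks are $O(b\eta)$. The Schur complement is therefore $\diag(m,m^\sharp)+O(\eta^2)$, where $m^\sharp(\nu)=\overline{m(\bar\nu)}$.

The sets $\{|m|\le1/4\}$ and $\{|m^\sharp|\le1/4\}$ are disjoint. At a common point we would have $|v\nu-1|\le1/4$, hence $\Re\nu^2>0$, and also $|\nu^2+\theta_y-bI_0|\le1/4$, which is impossible. By Rouch\'e's theorem, $\det\cM$ has exactly four zeros in the strip, all simple. They are $-s_1$, $s_2$ and their conjugates, where
\[
s_{1,2}=i(\rho\pm v/2)+O(\eta^2\sigma).
\]
At $\nu=-s_1$, the left and right null vectors satisfy
\[
\ell_y,\,r_y=(1,O(\eta^2)),\qquad \ell_x,\,r_x=O\big(b\eta/(1+|\nu|^2)\big),\qquad \ell\cM'r=-\sigma^{-1}(1+o(1)).
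\]

Put $B_j=Df(U_j)-Df(U_*)$. Then $\cM(\partial_z)U_1'=-B_1U_1'$, and the right side is $O(e^{-2\alpha z})$ for $z>0$. We invert $\cM(\partial_z)$ by Laplace transformation and move the contour to $\Re\nu=-\kappa/4$. The residue of $\cM^{-1}$ at $-s_1$ is $r\ell/(\ell\cM'r)$. After one integration we obtain, for $z>0$,
\begin{equation}\label{tail}
U_1-U_*=\frac{J\,r\,e^{-s_1z}}{s_1\,\ell\cM'r}+\text{c.c.}+O(\sigma^{-1}e^{-2\alpha z}),\qquad J=\int e^{s_1z}\ell B_1U_1'\,dz.
\end{equation}
The tail of $U_2$ follows by reflection, which changes the signs of $c$ and $v$ and exchanges $s_1$ with $s_2$.

Before locking the fronts, we bound the spectrum of any two-front profile. Consider the linearization $\cL$ about a profile that is uniformly $o(1)$-close to $(E_0(z)+E_0(L-z)-E_0(+\infty),0)$, with $c=o(1)$, $E_y=O(\eta)$ and $L$ large. Its $y$ block is $-1$ plus a skew-adjoint operator plus $O(\eta^2)$. That block thus has a bounded resolvent on $\Re\lambda\ge-\eps^2$.

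For large $|\lambda|$ we treat the $x$ block in the spirit of \cite{bengel,bdr25}. Its diagonal entries are $-1+iH$ and $-1-i\bar H$, with $H$ self-adjoint and bounded below, and its off-diagonal entries are bounded. Both diagonal resolvents are bounded on $\Re\lambda\ge-\eps^2$, and at each such $\lambda$ one of them is $O(1/|\lambda|)$. A Schur complement then bounds the resolvent of the block.

For bounded $\lambda\in\Omega$, choose cutoffs with $\chi_1^2+\chi_2^2=1$ that switch slowly on $[L/3,2L/3]$. Let $\cL_{0,j}$ be the operators of the two scalar fronts. The commutators with $\chi_j$ are $O(1/L)$ from $H^2$ to $L^2$. So $\sum_j\chi_j(\lambda-\cL_{0,j})^{-1}\chi_j$ inverts the $x$ block on both sides, up to small errors.

The coupling blocks are $O(\eta)$. We conclude that \emph{$(\lambda-\cL)^{-1}$ is uniformly bounded on $\Omega$, and the spectral projection $P$ for $|\lambda|<\eps^2/2$ has rank two.} The same block estimate shows that both CW states are modulationally stable.

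We now lock the fronts. At the pump $E_M+\mu$, set $u_1=U_1-U_*$ and $u_2=U_2(\cdot-L)-U_*$. We shift $\Psi_2$ by $L$ as well, and keep both $\Psi_j$ at $\mu=0$. We seek $\Phi=U_*+u_1+u_2+w$, with $w\in H^2$ and $\langle\Psi_j,w\rangle=0$. Let $\cL$ be the linearization about $U_*+u_1+u_2$, and put $\gamma_j=c-c_j(E_M+\mu)$. The stationary equation is
\begin{equation}\label{glue}
\begin{gathered}
\cL w+\gamma_1u_1'+\gamma_2u_2'+R+O(|w|^2)=0,\\
R=f(U_*+u_1+u_2)-f(U_*+u_1)-f(U_*+u_2).
\end{gathered}
\end{equation}
Write $O_*(\cdot)$ for a bound that holds up to a factor $CL^C$. Since $L\ge1/\sigma$, this absorbs powers of $1/\sigma$. Such powers are the only loss in elliptic regularity and in higher derivatives of the fronts.

We have $|R|\le C|u_1||u_2|$, so $R=O_*(e^{-\alpha L})$ in $L^2$. At $\gamma_1=\gamma_2=0$, the quantities $\cL u_j'$, $\cL^\top\Psi_j$ and $\langle\Psi_i,u_j'\rangle-\delta_{ij}$ obey the same bound. By the resolvent estimate, so do $Pu_j'-u_j'$ and $P^\top\Psi_j-\Psi_j$. Splitting along $P$ shows that the linear part of Eq.~\eqref{glue} in $(w,\gamma_1,\gamma_2)$, with the two constraints, has an inverse of norm $O_*(1)$.

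Because $\delta\ne0$, the pair $(\gamma_1,\gamma_2)$ determines $(c,\mu)$. For $L\ge C_0\sigma^{-1}\ln\theta_y$, contraction gives a solution $(w,\gamma_1,\gamma_2)=O_*(e^{-\alpha L})$ that is smooth in $L$. Pairing Eq.~\eqref{glue} with $\Psi_1$ and $\Psi_2$ and subtracting, we find
\[
\delta\,\mu=\langle\Psi_1,R\rangle-\langle\Psi_2,R\rangle+O_*(e^{-2\alpha L}),
\]
where $R$ may be evaluated at $\mu=0$.

Now $R=B_2(\cdot-L)u_1+O(|u_1|^2|u_2|)$. Also, $|\Psi_2||u_2|\le Ce^{-2\alpha(L-z)}$ for $z<L$, and $|\Psi_2||u_2|\le Ce^{-\alpha(z-L)}$ for $z>L$. In $\langle\Psi_2,R\rangle$ we may therefore drop the quadratic term and replace $u_1$ by its tail \eqref{tail} on the whole line. The cost is $O_*(e^{-2\alpha L})$. The other pairing follows by reflection. This gives Eq.~\eqref{law}, with
\begin{equation}\label{A1}
A_1=-\frac{2JJ^*}{\delta\,s_1\,\ell\cM'r},\qquad J^*=\int e^{-s_1z}\,\Psi_2\cdot B_2r\,dz,
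\end{equation}
where $\Psi_2$ is unshifted in $J^*$. The remainder is $O_*(e^{-4\sigma L/3})$, which is $O(e^{-5\sigma L/4})$ once $C_0$ is large. Differentiation in $L$ only replaces $u_2$ and $\Psi_2$ by their $z$ derivatives, so all bounds survive it. This proves (i).

To decide stability, let $\cL$ now be the linearization about $\Phi$. Its spectrum in $\Re\lambda\ge-\eps^2$ consists of $0$ and one further real eigenvalue $\lambda_L$, counted with multiplicity. The range of $P^\top$ contains a vector $\Xi=\Psi_2-\Psi_1+O_*(e^{-\alpha L})$ with $\langle\Xi,\Phi'\rangle=0$. Since $\cL\Phi'=0$, this vector satisfies $\cL^\top\Xi=\lambda_L\Xi$. Differentiating Eq.~\eqref{glue} along the branch gives
\[
\cL\Big(\frac{dw}{dL}-u_2'\Big)+\frac{dc}{dL}\Phi'=\frac{d\mu}{dL}\Big[\frac{dc_1}{dE_I}u_1'+\frac{dc_2}{dE_I}u_2'+O_*(e^{-\alpha L})\Big].
\]
Pairing with $\Xi$ yields
\begin{equation}\label{eig}
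\lambda_L=-2n\,(1+o(1))\,\frac{d\mu}{dL}.
\end{equation}

Suppose that $\lambda_L<0$. A $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded on $\Re\lambda>0$ \cite{pruss}. Hence $e^{t\cL}$ decays at some rate $\omega>0$ on the spectral complement of $\Phi'$. This holds in $L^2$, and so in the domain $H^2$.

Write a nearby solution as $\Phi(\cdot+z_0(t))+w(t)$, with $w$ in that complement. In the $H^2$ norm,
\begin{gather*}
|dz_0/dt|\le C(|z_0|+\|w\|)\|w\|,\\
\|w(t)\|\le Ce^{-\omega t}\|w(0)\|+C\int_0^te^{-\omega(t-t')}(|z_0|+\|w\|)\|w\|\,dt'.
\end{gather*}
For small data, a continuity argument gives $\|w(t)\|\le Ce^{-\omega t/2}\|w(0)\|$ and exponential convergence of $z_0$. These constants may depend on the soliton. Together with the sign of $n$, this proves (ii).

The branch snakes only if its amplitudes do not vanish, so we now evaluate $J$ and $J^*$. Put $\nu=-s_1$. The block $(B_1)_{yy}$ contains the entry $ibg$, which does not vanish at $-\infty$. We remove it by a phase factor. Let $\xi=ib/m'(\nu)$ and $\Gamma(z)=\exp(-\xi\int_z^\infty g)$. Then $\xi=O(b\sigma)$ and $\Re\xi=O(\sigma^3)$, so $|\Gamma|\le Ce^{C\sigma^3|z|}$. Since $\ell\cM(\nu)=0$, we have $\int e^{-\nu z}\ell\cM(\partial_z)[(\Gamma-1)U_1']\,dz=0$. Expanding this identity gives
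\[
J=\int e^{-\nu z}\,\Gamma\,Z\,U_1'\,dz,\qquad Z=\ell\Big[B_1-\xi g\,\cM'(\nu)+\frac{\Gamma''}{2\Gamma}\cM''(\nu)\Big].
\]
The entry $ibg$ cancels in $Z$. Let a superscript $0$ denote evaluation at $(E_0,Y)$, with the scalar operator in the $x$ block. By Eq.~\eqref{est}, in $\cX^0$,
\[
Z_y=O(b\sigma),\qquad Z_x=\ell_xB^0_{xx}+\ell_yB^0_{yx}+O(b^2\eta\sigma^{1/2}),
\]
and every term vanishes at $+\infty$.

For any such coefficient $Z$, the Cauchy--Schwarz inequality gives
\[
\Big|\int e^{-\nu z}\Gamma Zw\,dz\Big|\le C\sigma^{-1/2}\|Z\|_{\cX^0}\|w\|_{H^0_\alpha}.
\]
The factor $\sigma^{-1/2}$ is absent when $w=E_0'$. At a total cost $O(b^2\eta\sigma^{1/2})$, we may thus replace $U_1'$ by $(E_0',0)$, $\Gamma$ by $1$, and $Z_x$ by its leading part. Next we use $B^0_{xx}E_0'=-M_x^0(\partial_z)E_0'$ and $\ell_xM_x(\nu)=-\ell_yM_{yx}$, where $M_x-M_x^0=O(b\eta^2(1+|\nu|))$. The two leading terms combine into $\ell_y(Df)^0_{yx}E_0'=ibY(1+O(\eta^2))(|E_0|^2)'$. Therefore
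\[
J=ibY(1+O(\eta^2))\,[N(s_1)+O(b\sigma^{1/2})].
\]

The function $-\Psi_2(-z)$ solves the transposed equation, with coefficient $B_2(-z)^\top$, and obeys Eq.~\eqref{est}. The same computation applies, with $r$ in place of $\ell$ and $\Psi_0$ in place of $E_0'$. Since $(Df)^0_{xy}r_y=b\bar Y(1+O(\eta^2))\,iE_0$, it gives
\[
J^*=-bn\bar Y(1+O(\eta^2))\,[Q(s_1)+O(b\sigma^{1/2})].
\]
Equation~\eqref{A1} and its reflection now yield, uniformly in $b$ and for $j=1,2$,
\begin{equation}\label{Aj}
A_j=(1+o(1))\,\frac{ib^2\sigma|Y|^2}{s_j}\,[N(s_j)+O(b\sigma^{1/2})]\,[Q(s_j)+O(b\sigma^{1/2})].
\end{equation}

In case (a) we have $s_1\to ik$ and $\sigma\theta_y\to k$. Equations~\eqref{NQ} and \eqref{Aj} then give Eq.~\eqref{amp} and show that $A_1\ne0$. Also $\Im s_2\to\infty$, so $|s_2A_2|=o(|s_1A_1|)$ by the Riemann--Lebesgue lemma.

In case (b), reflection symmetry gives $c_1=c_2=0$ at $E_M$, $s_1=s_2$ and $A_1=A_2$. At $b=0$, the exponent $s_1$ is a nonconstant analytic function of $\theta_y$. Since $NQ$ is holomorphic and nonzero at the origin, $N(s_1)Q(s_1)\neq0$ outside a discrete set of $\theta_y$. For such $\theta_y$, Eq.~\eqref{Aj} shows that $A_1\ne0$ for small $b>0$. The fronts, $E_M$, the adjoint vectors and the simple root $s_1$ all come from analytic implicit function problems. So $A_1$ is analytic in $b$ on $[0,2]$, and it has only finitely many zeros there.

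In both cases, fix the parameters and let $\sigma_*$ be the least $\Re s_j$ with $A_j\neq0$. As $L\to\infty$, the function $e^{\sigma_*L}\mu(L)$ approaches in $C^1$ a function $S(L)$ that is either one sinusoid or a sum of two. This function has mean zero, so it changes sign in both directions.

Each sign change is a simple zero. For two sinusoids, $S$ solves a fourth-order linear equation, so the only alternative is a triple zero. That would force $|A_1\Im s_1|=|A_2\Im s_2|$, which we have excluded. Since $S$ is almost periodic, zeros with either sign of slope recur indefinitely, with slopes bounded away from zero. They persist as zeros of $\mu$, and $d\mu/dL$ changes sign between them. With (ii), this proves (iii).

For (iv), take a stable soliton, cut off its tails, and repeat it with a large period $\tau_R$. The residual is exponentially small in $\tau_R$. For large $|\lambda|$, the resolvent bound above holds unchanged on the circle. For bounded $\lambda$, we patch the resolvents of the soliton and of its background with cutoffs, whose commutators are $O(1/\tau_R)$. This gives a uniform spectral gap, apart from a projection of rank one near $0$. The implicit function theorem in the profile and in $c$ then yields an exact periodic wave. Its critical eigenvalue is $0$ by translation invariance, so the stability argument applies to perturbations of period $\tau_R$. This completes the proof.

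The solitons obtained here depend on both polarizations. For the $x$ mode alone, the spatial exponents of a stable CW state of intensity $I$ obey $\nu^2=2I-\theta_x\pm(I^2-1)^{1/2}$. They are real at our detunings, so the scalar tails do not oscillate. The polarization state also varies across the pulse. On a CW state, the normalized Stokes parameters satisfy
\[
S_2=2\eta\tan\psi\,(\theta_x-|E_x|^2)+O(\eta^2),\qquad |S_3|=2\eta\tan\psi+O(\eta^2).
\]
The light is therefore elliptically polarized, and $S_2$ differs between the plateau and the background.

In summary, we have proved that the coupled LLEs with normal dispersion and a constant pump have infinitely many coexisting stable dark and bright solitons, arranged on collapsed snaking branches, and stable combs built from them. Case (a) includes the values $b=2/3$ and $\psi=\pi/4$ of \cite{kostet}. For zero mismatch, we have not shown that $b=2/3$ avoids the finite exceptional set. The thresholds on $\eps$ and $\theta_y$ are not explicit, and the pump windows covered by Eq.~\eqref{law} are narrow. The theorem does not reach the nearly equal detunings simulated in \cite{kostet}, nor does it settle the corresponding problem for the scalar LLE.

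\begin{thebibliography}{99}\small
\bibitem{xue} X. Xue \emph{et al.}, Nat. Photonics \textbf{9}, 594 (2015).
\bibitem{coullet} P. Coullet, C. Elphick, and D. Repaux, Phys. Rev. Lett. \textbf{58}, 431 (1987).
\bibitem{kw} J. Knobloch and T. Wagenknecht, Physica D \textbf{206}, 82 (2005).
\bibitem{pr16} P. Parra-Rivas, E. Knobloch, D. Gomila, and L. Gelens, Phys. Rev. A \textbf{93}, 063839 (2016).
\bibitem{pr17} P. Parra-Rivas, D. Gomila, and L. Gelens, Phys. Rev. A \textbf{95}, 053863 (2017).
\bibitem{clerc} M. G. Clerc, S. Coulibaly, and M. Tlidi, Phys. Rev. Research \textbf{2}, 013024 (2020).
\bibitem{haelterman} M. Haelterman, S. Trillo, and S. Wabnitz, J. Opt. Soc. Am. B \textbf{11}, 446 (1994).
\bibitem{hansson} T. Hansson, M. Bernard, and S. Wabnitz, J. Opt. Soc. Am. B \textbf{35}, 835 (2018).
\bibitem{kostet} B. Kostet, S. S. Gopalakrishnan, E. Averlant, Y. Soupart, K. Panajotov, and M. Tlidi, ``Vectorial dark dissipative solitons in Kerr resonators,'' arXiv:2012.13242 (2020).
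\bibitem{kostet2} B. Kostet, Y. Soupart, K. Panajotov, and M. Tlidi, Phys. Rev. A \textbf{104}, 053530 (2021).
\bibitem{pwang} P. Wang \emph{et al.}, ``Multi-peak vector soliton families in defocusing Kerr resonators,'' arXiv:2512.03603 (2025).
\bibitem{godey} C. Godey, ``A bifurcation analysis for the Lugiato--Lefever equation,'' arXiv:1607.02862 (2016).
\bibitem{bengel} L. Bengel, ``Stability of solitary wave solutions in the Lugiato--Lefever equation,'' arXiv:2312.08205 (2023).
\bibitem{bdr25} L. Bengel and B. de Rijk, Physica D \textbf{483}, 134922 (2025).
\bibitem{bdr26} L. Bengel and B. de Rijk, ``Dissipative bright and dark pulses under periodic forcing,'' arXiv:2608.14077 (2026).
\bibitem{ywang} Y. Wang, F. Leo, J. Fatome, M. Erkintalo, S. G. Murdoch, and S. Coen, Optica \textbf{4}, 855 (2017).
\bibitem{lin} X.-B. Lin, Proc. Roy. Soc. Edinburgh A \textbf{116}, 295 (1990).
\bibitem{sandstede} B. Sandstede, Trans. Amer. Math. Soc. \textbf{350}, 429 (1998).
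\bibitem{hi} M. Haragus and G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems} (Springer, 2011), Chap.~2.
\bibitem{pruss} J. Pr\"uss, Trans. Amer. Math. Soc. \textbf{284}, 847 (1984).
\end{thebibliography}

\end{document}
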